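# The (3×4) to (√3×√3)R30° Transition of Methylthiolate on Au(111): Exact Solution of a Staple Model

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The saturated methylthiolate monolayer on Au(111) is studied with a lattice model of CH₃S–Au–SCH₃ staples. No unit cell is assumed, and sulfur contacts obey one local steric rule. We prove that the coverage cannot exceed 1/3 and classify all saturated layers. They consist of (√3×√3)R30° sulfur strips separated by straight seams of sulfur pairs, and the densest seam arrays include the observed (3×4) and (3×4√3) periodicities. The free energy is obtained exactly. On heating, the (3×4) crystal undergoes a first-order transition at constant coverage into a liquid of staple orientations, whose Bragg pattern is (√3×√3)R30°. The entropy jump is 0.429 $k_B$ per thiolate, or 0.775 $k_B$ with freely flipping methyl groups. A direct first-order transition persists under additional staple interactions of any strength with range up to 11.5 Å, provided that (3×4) remains lowest in energy.

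## Introduction

Thiolate monolayers on gold are the reference system for molecular self-assembly on metals.¹ Methylthiolate has almost no chain–chain attraction, so its ordered phases probe the sulfur–gold interface most directly.

Local (3×4) order in this system was imaged by Kondoh and Nozoye.² De Renzi et al.³ established its long-range character by Low-Energy Electron Diffraction (LEED). They found it together with a (√3×√3)R30° phase (hereafter √3) of equal coverage, and tentatively ascribed its reversible disappearance near 310 K to a first-order transition. Their structural model, with bridge and top sites, lay about 1 kcal/mol above the √3 structure. Cavanna et al.⁴ later confirmed a first-order transition at about 320 K. This calls for the opposite energetic order, because heating favors the phase of higher energy.

The structural picture changed with the discovery of the *staple*, in which two thiolates share a gold adatom.⁵ Voznyy et al.⁶ resolved the (3×4) and (3×4√3) structures as arrays of staples and related the choice between them to stereochemistry. A staple, however, does not fit into a √3 cell, which holds one thiolate. The √3 pattern has therefore been attributed to a dynamic mixture of staples and bridge-bonded thiolates,⁷ to a disordered form of the (3×4√3) structure,⁶ and to a striped phase below saturation.⁸˒⁹

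On the theoretical side, Density Functional Theory (DFT) compares selected periodic structures,⁶˒¹⁰˒¹¹ and first-principles dynamics follows small cells.⁷ Neither counts the arrangements of an extended layer. To our knowledge, the transition and its entropy have not been derived from a microscopic model.

Here we give such a derivation. We use the staple geometry of Ref. 5 and the known solution of the triangular-lattice dimer problem.¹²˒¹³ The new results are the coverage bound, the classification of saturated layers, and the exact transition between the two phases. All are analytical results for a lattice model, whose assumptions are stated as they enter.

## Results and Discussion

Top sites are labeled by integers $(x,y)$ of equal parity and lie at $(xa/2,\;y\sqrt3a/2)$, with $a=2.88$ Å. A *row* is a line of constant $y$. *Adjacent* sites differ by $(\pm2,0)$ or $(\pm1,\pm1)$. A staple places two S atoms on sites that differ by $(0,\pm2)$ or $(\pm3,\pm1)$, with the adatom midway between them. Each site holds at most one S atom, and each S atom $q$ belongs to one staple, whose other end is its *partner* $q^*$. The direction from $q^*$ to $q$ defines what is *ahead* of $q$. The coverage $\theta$ is the number of S atoms per site.

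We first show that the observed cell forces some S atoms onto adjacent sites. We call two such atoms a *pair*, and each is the *mate* of the other.¹⁴

**Result 1.** *A (3×4) arrangement of S atoms on top sites with $\theta=1/3$ has at least one pair per cell. Up to symmetry, only one arrangement has exactly one.*

*Proof.* Take the periods $(6,0)$ and $(4,4)$. The cell has four rows, each with three mutually adjacent sites. A row with three atoms gives three pairs. If a row has two atoms, they form a pair, and every site of the two neighboring rows is adjacent to one of them. A second pair then arises either there or within the fourth row.

Otherwise each row has one atom. Successive rows are offset, modulo 6, by 3 (no pair) or by ±1 (one pair). The four offsets must sum to 4 modulo 6. This excludes $(3,3,3,3)$ and leaves $(3,3,3,1)$ as the only choice with one pair. ∎

We therefore allow pairs, under the following assumption.

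**Contact rule.** *The two atoms of a pair belong to parallel staples and lie ahead of each other. Neither has a third S atom ahead of it at distance $\sqrt3a$ or less.*

Physically, the staples meet head-on and need room for their methyl groups to turn away from the contact. Up to a lattice symmetry, every pair then has the form

$$q=(0,0),\quad q^*=(0,-2),\quad p=(-1,1),\quad p^*=(-1,3).$$

The rule makes the following sites empty, and we call them *blocked*: all other sites adjacent to $p$ or $q$, the sites $(3,1)$ and $(-4,0)$, and the sites $(\pm2,-2)$, $(1,3)$, $(-3,3)$ beside the partners.

**Result 2.** *Every layer obeying the contact rule has $\theta\le1/3$.*

*Proof.* We count elementary lattice triangles, calling one *empty* if its three vertices are empty. Its *facing sites* are the reflections of its vertices in the opposite edges. The triangles needed here and in the next proof are

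$$T_1=\{(1,1),(2,0),(3,1)\},\qquad T_2=\{(2,0),(3,1),(4,0)\},$$

$$T_3=\{(2,0),(1,-1),(3,-1)\},\qquad T_4=\{(1,-1),(3,-1),(2,-2)\}.$$

The triangle $T_1$ is empty, and we call it the *pocket* of $q$. By symmetry every paired atom owns one pocket, which lies ahead of it. The owner occupies a facing site, and the direction to its mate is perpendicular to the direction to the farthest vertex. Each facing site thus allows two mates, and each choice fixes both staples. Table 1 lists the possible owners, omitting $q$ and blocked sites.

**Table 1.** Possible owners of the triangles near $q$.

| Triangle | Owner | Mate | Outcome |
|---|---|---|---|
| $T_1$ | (2,2) | (0,2) | mate is blocked |
| $T_1$ | (2,2) | (4,2) | owner's partner would be $p^*$ |
| $T_1$ | (4,0) | (3,−1) | mate's partner would be $q^*$ |
| $T_1$ | (4,0) | (5,1) | **case A**, partners (4,−2) and (5,3) |
| $T_2$ | (3,−1) | (1,−1) | mate is blocked |
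| $T_2$ | (3,−1) | (5,−1) | owner's partner would be $q^*$ |
| $T_2$ | (5,1) | (4,2) | mate's partner (1,3) is blocked |
| $T_2$ | (5,1) | (6,0) | **case B**, partners (5,3) and (6,−2) |
| $T_3$ | (4,0) | (3,1) | mate is blocked |
| $T_3$ | (4,0) | (5,−1) | **case C** |

A pocket is shared only in case A, where we call its two owners *twins*. In that case $(3,-1)$ is empty, because it is adjacent to $(4,0)$ without being its mate. Hence $T_3$ is empty, and we call it the *spare* of the twins. Its only occupied facing sites are the twins themselves, so it is neither a pocket nor the spare of other twins.

With $N_p$ pairs, pockets and spares thus account for exactly $2N_p$ empty triangles. We call the remaining $D$ empty triangles *voids*.

Consider a periodic layer with $N$ sites, $2N$ triangles and $n$ S atoms. Each atom touches six triangles. Exactly $2N_p$ triangles touch two atoms, and none touches three. Therefore $2N=(6n-2N_p)+(2N_p+D)$, or

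$$\theta=\frac13-\frac{D}{6N}.\tag{1}$$

The count is local, so it holds for nonperiodic layers up to boundary terms. ∎

We call a layer *saturated* if it has no voids. Two motifs describe these layers (Fig. 1). A *seam* is an infinite line of pairs repeated with period $3a$, perpendicular to their staples. A *ribbon* consists of four successive rows, each with one S atom per period $3a$ and offset by 3 from the preceding row. Its staples join the first row to the third and the second to the fourth.

```
y =  4      .   S   .   .   S   .   .
y =  3    S   . | .   S   . | .   S   .
y =  2    | .   S   . | .   S   . | .
y =  1    S   .   .   p   .   .   S   .
y =  0      S   .   .   q   .   .   S
y = -1    . | .   S   . | .   S   . | .
y = -2      S   . | .   S   . | .   S
y = -3    .   .   S   .   .   S   .   .
```

**Figure 1.** Two ribbons joined by a seam between rows 0 and 1. Letters are S atoms, dots are empty top sites, and each bar is an adatom joining the S atoms above and below it.

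**Result 3.** *The saturated layers are exactly the following.*

*(i) Layers without pairs. The S atoms fill one of the three √3 sublattices, and the staples form an arbitrary dimer covering of it.*

*(ii) Layers with parallel seams. Each row parallel to the seams has one S atom per period $3a$. Successive rows are offset by 3, except across a seam, where the offset is a freely chosen $\sigma=\pm1$. Each seam has a ribbon on both sides. The number $m$ of rows between consecutive seams is either 4 or at least 8. Rows outside the ribbons carry an arbitrary dimer covering.*

*Proof.* Without pairs there are no empty triangles, so every triangle has exactly one occupied vertex. Propagating this condition across edges gives a √3 sublattice, which is (i). Now suppose that the reference pair is present.

*Step 1: case A or case B occurs.* Suppose first that $(4,0)$ is empty. Then $T_2$ is empty, so it is a pocket or a spare. If it were a spare, its twins would be $(3,-1)$ and $(5,1)$, and the partner of $(3,-1)$ would be $q$. This is impossible, so $T_2$ is a pocket, which is case B.

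Suppose instead that $(4,0)$ is occupied. An atom at $(3,-1)$ would be its mate, and would have partner $(0,-2)$ or $(3,-3)$. The first site is already stapled to $q$, and the second choice puts $q$ ahead of that atom at distance $\sqrt3a$. Thus $(3,-1)$ is empty, and so are $T_3$ and $T_4$.

In case C, the site $(4,-2)$ is empty, being adjacent to the paired atom $(5,-1)$. The only atom facing $T_4$ is then $q^*$, and $T_4$ lies behind it, so $T_4$ would be a void. Hence $T_3$ is not a pocket. It must be a spare, which is case A.

*Step 2: case A is impossible.* Both A and B contain the staple $(5,1)$–$(5,3)$. The half-turn $(x,y)\mapsto(-1-x,1-y)$ exchanges $q$ and $p$. Step 1 applied to $p$ therefore gives the staple $(-6,0)$–$(-6,-2)$.

In case A, $T_4$ lies behind both of its facing atoms, $q^*$ and $(4,-2)$. It must be their spare, so $q^*$ has the mate $(-1,-3)$. An atom at $(-3,-1)$ would now have no available partner. Four candidates, $(0,0)$, $(0,-2)$, $(-6,0)$ and $(-6,-2)$, belong to other staples. The remaining two, $(-3,1)$ and $(-3,-3)$, are empty because they lie beside paired atoms.

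The triangle $\{(-3,-1),(-1,-1),(-2,0)\}$ is consequently empty. Its only facing atom is $q$, whose pocket is $T_1$. It is a void, a contradiction.

*Step 3: seams and ribbons.* Case B repeats the pair at a displacement $(6,0)$, and by the half-turn also at $(-6,0)$. Every pair thus belongs to a seam, and blocking fixes rows 0 and −2 completely.

The site $(3,-1)$ must be occupied, since otherwise $T_3$ would be a void. Its only available partner is $(3,-3)$. The same holds in every period, and the contact rule empties the other sites of rows −1 and −3. Rows −3 to 0 therefore form a ribbon, and by symmetry so do rows 1 to 4.

*Step 4: assembly.* A seam of another direction would place an atom with a differently oriented staple inside these ribbons. All seams are therefore parallel.

Since there are no twins, every empty triangle is a pocket and lies between the two rows of a seam. Suppose that row $y$ is occupied exactly at $x\equiv c \pmod 6$ and has no seam directly above it. The triangle $\{(c+2,y),(c+4,y),(c+3,y+1)\}$ cannot be empty, while $(c\pm1,y+1)$ must be. Row $y+1$ is thus occupied exactly at $x\equiv c+3$. The same argument works downward.

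A ribbon contains no seam in its interior, so $m\ge4$. For $m=5,6,7$, the two ribbons would overlap and assign two different partners to the atoms of one row. This proves that the list is complete. Conversely, every listed layer obeys the contact rule, and its only empty triangles are pockets. ∎

When $m=4$ throughout, successive ribbons are related by the translation $(4\sigma,4)$, which has length $4a$ and lies along a close-packed direction. Equal signs give a **(3×4)** crystal. Its three directions and two signs give six orientational domains, as in Ref. 3. Alternating signs give a rectangular **(3×4√3)** crystal, the other periodicity of Ref. 6. Neither the period $3a$ nor the width of four rows appears in the contact rule. Result 3 also shows that (3×4) and √3 domains can meet along a row with no loss of coverage.

We now assign statistical weights. Each pair has energy $-\varepsilon$, with $\varepsilon>0$. A pair is left- or right-handed according to the side on which each atom sees its mate. Two paired atoms of opposite hand at distance $3a$ cost $J/2$, with $J>0$. By Result 3, this amounts to a cost $J$ per period for each ribbon lying between seams of opposite sign. Finally, each unpaired thiolate has $g$ independent methyl orientations, with $g=2$ for free flipping and $g=1$ if flipping is ignored. A paired thiolate has one.

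We need the following facts about dimers on the triangular lattice.¹²˒¹³ On a torus of $n$ sites, the number $Z_d$ of coverings is half a signed sum of four Pfaffians, each of which counts the coverings with signs. Hence $\max|\mathrm{Pf}|\le Z_d\le2\max|\mathrm{Pf}|$. Each $n^{-1}\ln|\mathrm{Pf}|$ is a Riemann sum for

$$s=\frac1{16\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\ln\Delta\;du\,dv=0.4286\ldots,\qquad \Delta=6+2\cos u+2\cos v+2\cos(u+v).\tag{2}$$

Since $\Delta\ge3$, the integrand is analytic, and the error is exponentially small in the shortest period of the torus. In the infinite lattice, each bond is occupied with probability 1/6, and connected dimer correlations decay exponentially.

**Result 4.** *Take an $M\times M$ periodic surface, with $M$ a multiple of 24. Put $n=M^2/3$, $\beta=1/k_BT$ and $w=g^{-2}e^{\beta\varepsilon}$. At any fixed $T>0$, the partition function of the saturated layers is*

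$$Z=g^n\left(3Z_d+72\,w^{n/4}\right)\left[1+O(e^{-cM})\right],\qquad c>0.\tag{3}$$

*The limiting free energy per thiolate is*

$$f=\min\left\{-k_BT(s+\ln g),\;-\tfrac14\varepsilon-\tfrac12k_BT\ln g\right\}.\tag{4}$$

*There is a single transition, of first order, with temperature and entropy jump per thiolate*

$$k_BT_c=\frac{\varepsilon}{4s+2\ln g},\qquad \Delta S=k_B\left(s+\tfrac12\ln g\right).\tag{5}$$

*With probability tending to one, the layer is a perfect (3×4) crystal for $T<T_c$, and a uniformly random dimer covering of a √3 sublattice for $T>T_c$.*

*Proof.* Remove the common factor $g^n$, so that each pair has weight $w$. Each seam contains $L=M/3$ pairs. Layers without seams contribute $3Z_d$.

Layers with $m=4$ throughout have $n/4$ pairs. Among them are 72 perfect (3×4) crystals, from six orientations and twelve translations. Each sign change costs $JL$, so the others multiply this contribution by at most

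$$R=(1+e^{-\beta JL})^{M/4}=1+O(e^{-cM}).$$

It remains to bound the layers with $j\ge1$ seams and $b\ge1$ wide gaps ($m\ge8$). Let $C_r$ count the dimer coverings of a closed strip of $r$ rows. Stacking $kM$ independently covered strips gives distinct coverings of a torus with $kMr$ rows. The Pfaffian bound, with $k\to\infty$, yields

$$C_r\le\exp\{rL[s+O(e^{-cM})]\}.$$

The number of rows outside ribbons is $M-4(j-b)-8b=M-4j-4b$. For given seams, the weight apart from the $J$ term is therefore at most a constant times

$$w^{jL}e^{sL(M-4j-4b)}\le e^{-4sLb}\max\{e^{sn},w^{n/4}\}.$$

The inequality holds because the logarithm of the left side is linear in $j$, and $0\le j\le M/4$.

The seams form $b$ bunches, each specified by its first and last seam, which gives at most $M^{2b}$ choices. Direction and lateral registry give a factor 9, and the weighted sum over signs is at most $2^bR$. Relative to the two terms in Eq. (3), these layers contribute at most a constant times

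$$\sum_{b\ge1}\left(2M^2e^{-4sL}\right)^b,$$

which is exponentially small. This proves Eq. (3). Since $\ln Z_d=sn+O(1)$, the other statements follow. ∎

Result 4 reconciles staples with a sharp √3 pattern. No individual staple arrangement has √3 periodicity. Above $T_c$, however, the mean density within a domain does: S atoms fill the sublattice, and adatoms occupy each of its bond midpoints with probability 1/6. At the point $(h,k)$ of the √3 reciprocal lattice, the kinematic amplitude per cell is

$$F(h,k)=F_{\rm SCH_3}(h,k)+\frac{f_{\rm Au}}6\left[(-1)^h+(-1)^k+(-1)^{h+k}\right].\tag{6}$$

Here $F_{\rm SCH_3}$ is the orientation-averaged thiolate amplitude, and the adatom form factor $f_{\rm Au}$ includes its height phase. Fluctuations about the mean have summable correlations, so they add only a continuous background. There are no other Bragg peaks.

Real staples also interact when they are not in contact. We therefore add an energy $U$, a sum of local terms with the symmetry of the substrate. Each term may be any finite function of the occupations and staple directions on a set of sites of diameter at most $4a\approx11.5$ Å. Many-body terms of any strength and sign are allowed.

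For this more general model we use the variational principle.¹⁵ It states that the minimum of energy minus $T$ times entropy, over translation-invariant states, equals the free energy obtained by summing over the patterns that occur in large rectangles. Let $f_{\sqrt3}(T)$ and $e_{\sqrt3}$ be the free energy and the lowest energy per thiolate of the seam-free saturated layers. Let $e_{3\times4}$ be the energy per thiolate of the (3×4) crystal, and put $f_{3\times4}=e_{3\times4}-\frac12k_BT\ln g$.

**Result 5.** *For every such $U$, the saturated layer has $f=\min\{f_{\sqrt3},f_{3\times4}\}$. If $e_{3\times4}<e_{\sqrt3}$, the two branches cross at exactly one temperature $T_c>0$. There the number of pairs per thiolate drops from 1/4 to 0, and*

$$0<e_{\sqrt3}-e_{3\times4}\le T_c\,\Delta S\le k_BT_c\left(s+\tfrac12\ln g\right).\tag{7}$$

*Proof.* Clearly $f$ is at most the stated minimum. For the reverse inequality, treat each of the three seam directions separately. Take an aligned rectangle with $M$ rows and $L=M/3$ atoms per row, and drop the nonnegative $J$ term. A term of $U$ spans at most five rows, and we assign it to its lowest row.

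Given a seam, delete the ribbon below it. Then translate everything above the seam so that the upper ribbon takes the place of the deleted one. All parallel ribbons are translates of each other, so the outcome is a saturated layer with that seam removed.

Terms assigned below the deleted ribbon cannot reach beyond it, and are unchanged. Terms assigned above it are merely translated. Terms assigned to its four rows involve only the two ribbons, so they have the values found in a perfect (3×4) crystal. By mirror symmetry, their sum is the same for both signs $\sigma$. The operation also removes $L$ pairs and reduces the number of unpaired thiolates by $2L$. Apart from end effects, it divides the weight by exactly $e^{-4L\beta f_{3\times4}}$.

Remove all $j$ seams in this way. Since ribbons have period $3a$, the total lateral shift of each row can be kept within $\pm a$. All boundary effects together then cost a factor $e^{O(M)}$, as does recording the positions and signs of the seams. Thus

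$$Z\le e^{O(M)}\max_j\,Z_{\sqrt3}(M-4j)\,e^{-4jL\beta f_{3\times4}},$$

where $Z_{\sqrt3}(r)$ sums the seam-free patterns with $r$ rows. Uniformly in $r\le M$,

$$\ln Z_{\sqrt3}(r)\le-\beta f_{\sqrt3}\,rL+o(M^2).$$

This follows from the existence of the thermodynamic limit when $r\ge\sqrt M$, and is trivial otherwise. The formula for $f$ follows.

The difference $\varphi=f_{\sqrt3}-f_{3\times4}$ is concave in $T$ and positive at $T=0$. It tends to $-\infty$, since it is at most a constant minus $k_BT(s+\frac12\ln g)$. It therefore has exactly one zero, where both one-sided slopes are at most $-\varphi(0)/T_c$. This gives the lower bound in Eq. (7). The upper bound holds because a seam-free state has entropy at most $k_B(s+\ln g)$ per thiolate.¹⁶ Finally, the number of pairs per thiolate is $-\partial f/\partial\varepsilon$, which is 1/4 on one branch and 0 on the other. ∎

The jump is also recovered when saturation is approached in an already infinite layer. Admit all layers obeying the contact rule, and add $\mu(1-3\theta)$ to the free energy per three sites, where $\mu$ is the thiolate chemical potential. The other terms are bounded, so equilibrium states have $1-3\theta=O(1/\mu)$. By Eq. (1), every limit state as $\mu\to\infty$ is free of voids. Entropy is upper semicontinuous,¹⁵ so such a limit minimizes the saturated free energy. The number of pairs per thiolate therefore tends to 1/4 for every $T<T_c$ and to 0 for every $T>T_c$. We have not proved that the jump remains strictly discontinuous at finite $\mu$.

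These results account for the equal coverage of the two phases³ and for the direction and order of the transition.⁴ With $T_c$ above room temperature, they also agree with the observation of (3×4) order, and no √3 order, in saturated layers imaged at room temperature.⁸ The contact rule and the signs of $\varepsilon$ and $J$ are inputs, and have not been derived from the electronic structure. Vibrational entropy, substrate vacancies and correlations between methyl orientations are neglected.

Equilibrium coexistence occurs only at $T_c$. In this model, the mixtures seen at 100 K and the irreversible change after annealing to 330 K³ must be ascribed to kinetics or to loss of thiolate. Slow kinetics is plausible, because no local rearrangement of a saturated layer can create or remove a seam, but we have not calculated rates.

The model makes three testable predictions.

1. In the (3×4) phase, half of the S atoms form pairs on adjacent top sites, about 3 Å apart. These pairs disappear at the transition.
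2. For $T_c=320$ K, Eq. (5) gives a latent heat of 0.27 ($g=1$) to 0.49 ($g=2$) kcal per mole of thiolate, corresponding to $\varepsilon=1.1$–$2.0$ kcal/mol.
3. For any $U$, Eq. (7) places the (3×4) crystal below the best staple arrangement on a √3 sulfur lattice by at most 0.49 kcal/mol, or 21 meV per thiolate.

## Conclusions

We have solved a staple model of saturated methylthiolate on Au(111). One local contact rule yields the limiting coverage of 1/3 and the complete set of saturated structures, including the (3×4) and (3×4√3) crystals. The (3×4) phase is the densest array of sulfur-pair seams of one hand. The √3 phase is a sulfur lattice on which the gold adatoms form a dimer liquid. The entropy of this liquid drives a first-order transition at constant coverage, which persists under arbitrary interactions of range up to $4a$ whenever (3×4) is lowest in energy. The observations of De Renzi et al. and Cavanna et al. thus receive a microscopic mechanism, which can be tested by measuring the sulfur–sulfur distances on both sides of the transition.

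## References and Notes

[1] Schreiber, F. *Prog. Surf. Sci.* **2000**, 65, 151.

[2] Kondoh, H.; Nozoye, H. *J. Phys. Chem. B* **1999**, 103, 2585.

[3] De Renzi, V.; Marchetto, D.; Biagi, R.; del Pennino, U.; Di Felice, R.; Selloni, A. arXiv:cond-mat/0308590, **2003**.

[4] Cavanna, D.; Bracco, G.; De Renzi, V.; Corradini, V.; Biagi, R.; del Pennino, U. *J. Phys.: Condens. Matter* **2007**, 19, 305019.

[5] Maksymovych, P.; Sorescu, D. C.; Yates, J. T. *Phys. Rev. Lett.* **2006**, 97, 146103. For a different adatom model, see Yu, M. et al. *Phys. Rev. Lett.* **2006**, 97, 166102.

[6] Voznyy, O.; Dubowski, J. J.; Yates, J. T.; Maksymovych, P. *J. Am. Chem. Soc.* **2009**, 131, 12989.

[7] Mazzarello, R. et al. *Phys. Rev. Lett.* **2007**, 98, 016102.

[8] Tang, L.; Li, F.; Zhou, W.; Guo, Q. *Surf. Sci.* **2012**, 606, L31.

[9] Guo, Q.; Li, F. *Phys. Chem. Chem. Phys.* **2014**, 16, 19074. Describing the dense phases as rows of staples goes back to Refs. 6, 8 and 9, and viewing the √3 phase as a disorder average to Refs. 6 and 7.

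[10] Grönbeck, H.; Häkkinen, H.; Whetten, R. L. *J. Phys. Chem. C* **2008**, 112, 15940.

[11] Löfgren, J.; Grönbeck, H.; Moth-Poulsen, K.; Erhart, P. *J. Phys. Chem. C* **2016**, 120, 12059.

[12] Kasteleyn, P. W. *J. Math. Phys.* **1963**, 4, 287. Frozen phases whose excitations are infinite lines are familiar from this work and from the KDP model, which also has a first-order transition: Slater, J. C. *J. Chem. Phys.* **1941**, 9, 16.

[13] Fendley, P.; Moessner, R.; Sondhi, S. L. *Phys. Rev. B* **2002**, 66, 214513.

[14] Sulfur pairing was proposed for long-chain monolayers by Fenter, P.; Eberhardt, A.; Eisenberger, P. *Science* **1994**, 266, 1216. Their pairs are disulfide-like, whereas ours are longer contacts between different staples.

[15] Ruelle, D. *Thermodynamic Formalism*; Addison-Wesley: Reading, MA, 1978; Chapter 3.

[16] It suffices to show that dimer patterns in a rectangle have entropy at most $s$ per site. Fix the dimers crossing the boundary, in $e^{O(M)}$ ways. The sites they cover are joined to the outside, so no cycle of the remaining sites encloses one. The restricted Kasteleyn matrix $K$ therefore counts the remaining coverings as $|\det K|^{1/2}\le\det(K^TK+\eta)^{1/4}$, for any $\eta>0$. Traces of fixed powers of $K^TK$ differ from their bulk values by $O(M)$. Uniform polynomial approximation of $\ln(t+\eta)$ then bounds the entropy by Eq. (2) with $\Delta+\eta$ in place of $\Delta$. Letting $\eta\to0$ gives $s$.
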